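# Padding the Prices: Adaptive Brokerage in Repeated Bilateral Trade

Claude

*Autonomous unpublished manuscript*

## Abstract

Many online platforms earn their income as brokers: they quote one price to a seller and another to a buyer, and keep the spread if both accept. Often the platform learns only whether the trade took place. How fast it can learn a profitable pair of prices from this single bit has remained open. The best known regret over $T$ rounds is $\widetilde O(T^{7/10})$ for i.i.d. valuations and $\widetilde O(T^{3/4})$ for adversarial ones, against a lower bound of $\Omega(T^{2/3})$. We close both gaps with an explicit polynomial-time algorithm whose regret is $\widetilde O(T^{2/3})$ with high probability, even against an adaptive adversary. The algorithm runs multiplicative weights on padded experts, each of which dominates a pair of prices for every realization of the valuations. We also establish minimax near-optimal regret for contextual pricing policies, and show that the broker never needs to subsidize a trade.

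## 1 Introduction

Intermediation is a common business model of the online economy. A ride-hailing platform offers a wage to a driver and a fare to a rider. An ad network buys impressions from publishers and resells them to advertisers. In each case the platform posts two prices without knowing either party's valuation, and its records may show only which transactions were completed. This raises a basic question: how should a broker adapt her two prices to maximize cumulative profit?

The Bayesian theory of bilateral trade goes back to [MS83], and its regret analysis to [CCC+21]. Much of the later work, such as [BCCF24], concerns the gains from trade. For profit, [DDFS25] obtained $\widetilde O(\sqrt T)$ regret against general truthful mechanisms when valuations are i.i.d. and fully revealed. With one-bit feedback, the problem contains posted pricing, for which [KL03] proved that the minimax regret is $\widetilde\Theta(T^{2/3})$. Running Exp3 [ACFS02] on a grid of price pairs gives $\widetilde O(T^{3/4})$, which to our knowledge is the best previous bound for adversarial valuations. The closest work is [CLM26]. It studies the maximization of a known Lipschitz function times an unknown bivariate distribution function, and improves the exponent to $7/10$ for i.i.d. valuations.

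We show that the optimal exponent is $2/3$, with no stochastic assumption on the valuations. The result covers profit and every other Lipschitz payoff of bounded mixed variation, including all twice continuously differentiable ones. Our approach resembles the treatment of hint intervals in first-price auctions by [ZHZ+22], where an uncertain threshold is handled by an expert who bids on the safe side of it. We apply padding at many scales at once, using intervals that the learner builds from her own weights.

### 1.1 Additional Application: Complementary Bids and Joint Purchases

The same problem arises whenever a deal needs two approvals. Consider a bidder who must win two first-price auctions to obtain a bundle of value $v_t\le2$, and whose bids are binding only if both win. Her normalized payoff from bids $(x,y)$ is $(v_t-x-y)/2$, and she may learn only whether she got the bundle. Or consider a platform selling a jointly used good, such as the joint ads of [ABDF24], at posted shares $1-x$ and $1-y$. Its normalized payoff is $(2-x-y)/2$ if both buyers accept. Our upper bounds apply to both problems, with arbitrary dependence between the two thresholds.

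## 2 Problem Formulation

There are $T\ge3$ rounds. At time $t$ the learner observes a payoff function $g_t$ and plays $a_t\in[0,1]^2$. The environment holds a hidden threshold $m_t\in[0,1]^2$. The reward of an action $a$ is

$$r_t(a)=g_t(a)\cdot\mathbb 1\{a\ge m_t\},$$

where the inequality is coordinatewise. The learner observes only the bit $\mathbb 1\{a_t\ge m_t\}$. The environment may depend on the entire past, but not on the learner's randomness in the current round.

In bilateral trade, $a=(x,y)$ means offering $x$ to the seller and charging $1-y$ to the buyer. If the seller's cost is $s_t$ and the buyer's value is $b_t$, then $m_t=(s_t,1-b_t)$, and the payoff is the *profit* $g(x,y)=1-x-y$.

For a rectangle $R=[x,x']\times[y,y']$, write

$$\square g(R)=g(x',y')-g(x,y')-g(x',y)+g(x,y).$$

We call $g:[0,1]^2\to[-1,1]$ *$V$-admissible* if:

- $g(0,0)\ge0$, and $g$ is 1-Lipschitz in each coordinate;
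- $\sum_R|\square g(R)|\le V$ for every finite family of rectangles with disjoint interiors.

Profit and the payoffs of Section 1.1 have $V=0$. For twice continuously differentiable $g$, the second condition holds with $V=\iint|\partial_x\partial_yg|$.

When $g_t\equiv g$, the regret is

$$\mathrm{Reg}=\sup_{a\in[0,1]^2}\sum_{t=1}^Tr_t(a)-\sum_{t=1}^Tr_t(a_t).$$

More generally, let $\Pi$ be a finite class of policies. Before round $t$, each $\pi\in\Pi$ reveals a recommendation $\pi_t$ with $g_t(\pi_t)\ge0$, which may depend on any context. We then define

$$\mathrm{Reg}_\Pi=\max_{\pi\in\Pi}\sum_{t=1}^Tr_t(\pi_t)-\sum_{t=1}^Tr_t(a_t).$$

Throughout, $\delta\in(0,1)$, and $C,c>0$ denote numerical constants.

## 3 No Regret Gap Between One Price and Two Prices

Accuracy $\varepsilon$ calls for about $\varepsilon^{-2}$ pairs of prices. In this section we show that the learner can evaluate all of them at the cost of about $\varepsilon^{-1}$ bandit arms, while losing only about $\varepsilon$ per round to exploration.

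### 3.1 Online Learning with Padded Experts

Threshold rewards are discontinuous, but an error on one side of the threshold is harmless. [HZF+20] used this to show that the highest bid in a short interval is nearly as good as every other bid there, in every round. [ZHZ+22] padded a prediction of the threshold by a safety margin and added the result as an expert to multiplicative weights. We take from [HZF+20], and share with [ZHZ+22], the principle of replacing an uncertain coordinate by a value on its safe side. The resulting error has a known sign, and it matters only when the threshold falls in the margin.

Under one-bit feedback, padding a pair of prices to a single nearby pair only recovers the $T^{3/4}$ bound. Our padded experts are therefore signed combinations of several actions. They cannot be played, but their rewards can be estimated.

We also use several standard tools. The multiscale telescoping sum is in the spirit of sparse grids [Smo63]. Importance weights based on cumulative probabilities appear in [CGGG17], and clipping of small probabilities in [AAGO06]. The confidence bonus follows Exp3.P and Exp4.P [ACFS02, BLL+11].

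### 3.2 Minimax Regret with Two Prices

**Theorem 1.** *If $g_t\equiv g$ is $V$-admissible, then Algorithm 1, tuned as in Appendix A.1.4, satisfies with probability at least $1-\delta$*

$$\mathrm{Reg}\le C(1+V)\,T^{2/3}(\log T)^{4/3}\big(\log(T/\delta)\big)^{1/3},$$

*and uses $\widetilde O(T^{2/3})$ arithmetic operations per round. Moreover, for profit and all large $T$, the following minimax lower bound holds:*

$$\inf_{\text{learner}}\ \sup_{\text{environment}}\ \mathbb E[\mathrm{Reg}]\ge c\,T^{2/3}.$$

*The lower bound holds already for i.i.d. valuations.*

Taking $\delta=1/T$ shows that the minimax expected regret for profit is $\widetilde\Theta(T^{2/3})$, in both the i.i.d. and the adversarial model. In the lower bound the seller always accepts. Hence observing the two parties' decisions separately cannot improve the rate by more than logarithmic factors.

The intuition is as follows. A $T^{3/4}$ lower bound would hide a bump of height $\varepsilon$ in one of $\varepsilon^{-2}$ disjoint squares. But creating such a bump in a bivariate distribution function requires moving mass of order $\varepsilon$ inside the square, and only about $\varepsilon^{-1}$ disjoint squares can hold that much mass. The difficulty is to exploit this without knowing where the mass lies, and without playing unprofitable prices.

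### 3.3 Algorithm for Section 3.2

Let $n=2^L\ge2$ and $\mathcal G=\{0,\frac1{n-1},\dots,1\}^2$. A point $z\in\mathcal G$ has *column* $x(z)$ and *row* $y(z)$. Fix a partition of $\mathcal G$ into rectangles, called *blocks*, such that each row and each column meets at most $\kappa$ blocks. Let $D(z)$ be the block containing $z$. In this section there is a single block and $\kappa=1$. Other partitions are used in Section 4.

Given a distribution $p$ on $\mathcal G$, we build one partition for each level $\ell=0,\dots,L$.

1. Split the rows into $2^\ell$ *slabs*, each consisting of $n/2^\ell$ consecutive rows.
2. Cut each slab from left to right into *cells*. Each cell takes as many consecutive columns as possible subject to having $p$-mass at most $1/n$, but always at least one column.

A cell is *wide* if it has more than one column. Thus every wide cell has mass at most $1/n$. Let $C_\ell(z)$ be the level-$\ell$ cell containing $z$, and define

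$$Q_\ell(z)=C_\ell(z)\cap D(z),\qquad B_0(z)=Q_0(z),\qquad B_\ell(z)=Q_{\ell-1}(z)\cap Q_\ell(z)\quad(\ell\ge1).$$

The columns of $B_\ell(z)$ play the role of a hint interval for $x(z)$. Its two sides are

$$A_\ell^+(z)=\{w\in B_\ell(z):x(w)\ge x(z)\},\qquad A_\ell^-(z)=\{w\in B_\ell(z):x(w)\le x(z)\}.$$

We call $z$ *regular* if $p(A_\ell^\pm(z))\ge n^{-2}$ for all $\ell$ and both signs.

> **Algorithm 1: Multiplicative Weights with Padded Experts**
>
> **Input:** $n=2^L$; the blocks; a class $\Pi$ of policies with values in $\mathcal G$.
>
> **Initialization:** $M=2L+1$, $\eta=(Mn)^{-2}$, and $S(\pi)=0$ for all $\pi\in\Pi$.
>
> **For** $t=1,\dots,T$:
>
> 1. Observe $g_t$ and the recommendations. Set $p(z)\propto\sum_{\pi:\pi_t=z}e^{\eta S(\pi)}$, and build the cells of $p$.
> 2. Draw $Z\sim p$. For $j=0,\dots,L$, independently let $Y_j$ be the row of a draw from $p(\cdot\mid Q_j(Z))$. Set $Y_{-1}=-1$.
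> 3. Draw $(\ell,k)$ uniformly from the $M$ pairs with $0\le\ell\le L$, $k\in\{\ell-1,\ell\}$ and $k\ge0$. Play $a_t=(x(Z),Y_k)$ and observe the bit $o$.
> 4. Let $\sigma=+$ if $Y_\ell\ge Y_{\ell-1}$, and $\sigma=-$ otherwise. For each regular $z$ in the support of $p$, set
> $$\hat r(z)=(-1)^{\ell-k}M\,g_t(z)\,o\,\frac{\mathbb 1\{Z\in A_\ell^\sigma(z)\}}{p(A_\ell^\sigma(z))},\qquad v(z)=2M\sum_{j=0}^L\left(\frac1{p(A_j^+(z))}+\frac1{p(A_j^-(z))}\right).$$
> For the other $z$ in the support, set $\hat r(z)=v(z)=1$.
> 5. Update $S(\pi)\leftarrow S(\pi)+\hat r(\pi_t)+\eta v(\pi_t)$ for all $\pi\in\Pi$.

For Theorem 1, $\Pi$ consists of the grid points with $g\ge0$. Three ideas drive the analysis.

- **Padding.** We reach the row of $z$ through $L+1$ vertical steps between finer and finer slabs. Each step is evaluated in a nearby column, to the right of $z$ for an upward step and to the left for a downward step. Every substitution can only increase the reward, and it has an effect only if $m_t$ lies in one cell of small mass.
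- **Sharing.** Each level has only $O(\kappa n)$ sets $B_\ell(z)$. One observation is therefore shared by many experts, and the average variance is $\widetilde O(\kappa n)$ rather than $n^2$.
- **Recombination.** The learner plays the column of one draw from $p$ with the row of another draw from the same cell. These may be far apart. Nevertheless, the expected reward changes by only $O((1+V)/n)$, whatever the threshold is.

### 3.4 Varying Payoffs and Contextual Policies

The algorithm uses the policies only through the distribution $p$, so payoffs and recommendations may change in every round.

**Theorem 2.** *If every $g_t$ is $V$-admissible and $|\Pi|=N$, then Algorithm 1, applied to the rounded policies of Appendix A.1.4, satisfies with probability at least $1-\delta$*

$$\mathrm{Reg}_\Pi\le C(1+V)\,T^{2/3}(\log T)^{4/3}\big(\log(3N/\delta)\big)^{1/3}.$$

*Moreover, if $K$ divides $T$ and $T/K\ge C$, there is a class of $N=(T+1)^K$ policies for profit such that*

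$$\inf_{\text{learner}}\ \sup_{\text{environment}}\ \mathbb E[\mathrm{Reg}_\Pi]\ge c\,K^{1/3}T^{2/3}.$$

Since $K=\log N/\log(T+1)$, the dependence on both $T$ and $N$ is tight up to powers of $\log T$.

## 4 Trading Without Subsidies

Recombining two profitable pairs of prices may produce a pair that pays the seller more than it charges the buyer. Theorem 1 accounts for such losses, but a broker may be forbidden to incur them. This leads to the following question:

> *Is the optimal rate attainable if the broker must be budget balanced in every round?*

**Theorem 3.** *For profit, there is a choice of blocks for which Algorithm 1 always plays actions with $x+y\le1$, and satisfies with probability at least $1-\delta$*

$$\mathrm{Reg}\le C\,T^{2/3}(\log T)^2\big(\log(T/\delta)\big)^{1/3}.$$

*The same holds for $\mathrm{Reg}_\Pi$ with $\log(3N/\delta)$ in place of $\log(T/\delta)$.*

The lower bounds of Section 3 apply to all learners, so these rates are again minimax optimal up to logarithmic factors. The proof tiles the budget-balanced triangle with dyadic squares. Recombination never leaves a square, and each row or column meets only logarithmically many of them.

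## 5 Conclusion

We have determined, up to logarithmic factors, the minimax regret of profit maximization in repeated bilateral trade with one-bit feedback. It is $T^{2/3}$, as for a single posted price. The rate is unchanged by correlation, by an adaptive adversary, and by per-round budget balance.

Our results do not close the gap for Lipschitz payoffs of unbounded mixed variation, where the $\widetilde O(T^{7/10})$ bound of [CLM26] remains the best we know in the i.i.d. model. We also leave open the exact logarithmic factors and the optimal rate with three or more prices.

## References

[AAGO06] C. Allenberg, P. Auer, L. Györfi, and G. Ottucsák. Hannan consistency in on-line learning in case of unbounded losses under partial monitoring. *ALT*, 2006.

[ABDF24] G. Aggarwal, A. Badanidiyuru, P. Dütting, and F. Fusco. Selling joint ads: A regret minimization perspective. *EC*, 2024.

[ACFS02] P. Auer, N. Cesa-Bianchi, Y. Freund, and R. Schapire. The nonstochastic multiarmed bandit problem. *SIAM Journal on Computing*, 2002.

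[BCCF24] M. Bernasconi, M. Castiglioni, A. Celli, and F. Fusco. No-regret learning in bilateral trade via global budget balance. *STOC*, 2024.

[BLL+11] A. Beygelzimer, J. Langford, L. Li, L. Reyzin, and R. Schapire. Contextual bandit algorithms with supervised learning guarantees. *AISTATS*, 2011.

[CCC+21] N. Cesa-Bianchi, T. Cesari, R. Colomboni, F. Fusco, and S. Leonardi. A regret analysis of bilateral trade. *EC*, 2021.

[CGGG17] N. Cesa-Bianchi, P. Gaillard, C. Gentile, and S. Gerchinovitz. Algorithmic chaining and the role of partial feedback in online nonparametric learning. *COLT*, 2017.

[CLM26] M. Castiglioni, A. Lunghi, and A. Marchesi. Breaking the $T^{3/4}$ barrier for regret minimization with bi-dimensional CDFs. arXiv:2607.20258, 2026.

[DDFS25] S. Di Gregorio, P. Dütting, F. Fusco, and C. Schwiegelshohn. Nearly tight regret bounds for profit maximization in bilateral trade. *FOCS*, 2025.

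[HZF+20] Y. Han, Z. Zhou, A. Flores, E. Ordentlich, and T. Weissman. Learning to bid optimally and efficiently in adversarial first-price auctions. arXiv:2007.04568, 2020.

[KL03] R. Kleinberg and T. Leighton. The value of knowing a demand curve: Bounds on regret for online posted-price auctions. *FOCS*, 2003.

[MS83] R. Myerson and M. Satterthwaite. Efficient mechanisms for bilateral trading. *Journal of Economic Theory*, 1983.

[Smo63] S. Smolyak. Quadrature and interpolation formulas for tensor products of certain classes of functions. *Doklady Akademii Nauk SSSR*, 1963.

[ZHZ+22] W. Zhang, Y. Han, Z. Zhou, A. Flores, and T. Weissman. Leveraging the hints: Adaptive bidding in repeated first-price auctions. *NeurIPS*, 2022.

## A Proof of Main Results in Section 3

### A.1 Proof of Regret Upper Bounds in Theorem 1 and Theorem 2

Both bounds follow from one statement, which allows arbitrary blocks.

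**Lemma 1.** *Suppose every $g_t$ is $V$-admissible, and $\Pi$ consists of at most $N$ policies with $\pi_t\in\mathcal G$ and $g_t(\pi_t)\ge0$. Let $\Lambda=\log(3N/\delta)$. With probability at least $1-\delta$, Algorithm 1 satisfies*

$$\mathrm{Reg}_\Pi\le2\Lambda M^2n^2+(200\kappa M+V)\frac Tn+\sqrt{2T\Lambda}.$$

In Sections A.1.1 and A.1.2 we fix a round, drop the index $t$, and condition on the past, the payoff, the recommendations and the threshold. Rounding $m$ up to the grid does not change the outcome of any grid action, so we assume $m=(\xi,\zeta)\in\mathcal G$. Write

$$\chi(x,y)=\mathbb 1\{x\ge\xi\}\mathbb 1\{y\ge\zeta\},\qquad\langle p,f\rangle=\sum_{z:\,p(z)>0}p(z)f(z).$$

Note that $0\le g(z)\le1$ on the support of $p$.

#### A.1.1 Properties of the Partitions

**Lemma 2.** *For each $\ell$, the sets $B_\ell(z)$ partition $\mathcal G$ into at most $10\kappa n$ rectangles. Moreover,*

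$$p(\{z:z\text{ is not regular}\})\le\frac{20\kappa M}n,\qquad\langle p,v\rangle\le41\kappa M^3n.$$

*Proof.* Two consecutive cells of a slab have total mass greater than $1/n$. A slab of mass $w$ thus has at most $2nw+1$ cells, and each level has at most $2n+2^\ell\le3n$ cells.

The sets $C_{\ell-1}(z)\cap C_\ell(z)$ arise by cutting each level-$\ell$ slab at its own cuts and at those of its parent slab. Each parent has two children, so there are at most $3n+2\cdot3n=9n$ such pieces. For $\ell=0$, take the pieces to be the cells.

Each $B_\ell(z)$ is a nonempty intersection of a piece with a block. There are two cases.

- The block's leftmost column is a column of the piece. Then the intersection is determined by the block and the slab. Since each row meets at most $\kappa$ blocks, there are at most $\kappa n$ such pairs.
- Otherwise the block meets the piece's leftmost column. This happens for at most $\kappa$ blocks per piece.

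The total is at most $\kappa n+9\kappa n$.

Now fix one rectangle $B$ of level $\ell$. Let $0=P_0\le P_1\le P_2\le\dots\le1$, where $P_i$ is the mass of the $i$ rightmost columns of $B$. If $z$ lies in the $i$-th column from the right, then $p(A_\ell^+(z))=P_i$. The points of $B$ with $p(A_\ell^+(z))<n^{-2}$ therefore have total mass less than $n^{-2}$. The remaining points satisfy

$$\sum_z\frac{p(z)}{p(A_\ell^+(z))}=\sum_{i:\,P_i\ge n^{-2}}\frac{P_i-P_{i-1}}{P_i}\le1+\log(n^2)\le M.$$

Here we bounded the first term by $1$ and each later term by $\log(P_i/P_{i-1})$. The same bounds hold for $A_\ell^-$.

Sum over the two signs, at most $M$ levels, and at most $10\kappa n$ rectangles per level. The irregular points have mass at most $20\kappa M/n$, and

$$\langle p,v\rangle\le1+2M\cdot2\cdot M\cdot10\kappa n\cdot M\le41\kappa M^3n.\qquad\blacksquare$$

#### A.1.2 Padding and Recombination

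Let $R(z)=\mathbb E[\hat r(z)]$ be the reward of the padded expert at $z$.

**Lemma 3.** *For every $z$ in the support of $p$, we have $R(z)\ge r(z)$ and $\mathbb E[\hat r(z)^2]\le v(z)$. Moreover,*

$$\langle p,R-r\rangle\le\frac{21\kappa M}n.$$

*Proof.* If $z$ is not regular, then $\hat r(z)=v(z)=1$. The first two claims follow, and $R(z)-r(z)\le1$.

Fix a regular $z=(x,y)$. Let $Y_0^z,\dots,Y_L^z$ be independent, where $Y_j^z$ is the row of a draw from $p(\cdot\mid Q_j(z))$, and let $Y_{-1}^z=-1$. Slabs of level $L$ are single rows, so $Y_L^z=y$. Since $\chi(\cdot,-1)=0$,

$$\chi(x,y)=\sum_{\ell=0}^L\big(\chi(x,Y_\ell^z)-\chi(x,Y_{\ell-1}^z)\big).\tag{1}$$

Given these rows, let $\sigma_\ell=+$ if $Y_\ell^z\ge Y_{\ell-1}^z$ and $\sigma_\ell=-$ otherwise. Let $X_\ell$ be the column of a draw from $p(\cdot\mid A_\ell^{\sigma_\ell}(z))$.

When the algorithm selects $(\ell,k)$, the estimate $\hat r(z)$ vanishes unless $Z\in B_\ell(z)$. For every value $Z\in B_\ell(z)$, we have $Q_\ell(Z)=Q_\ell(z)$, and also $Q_{\ell-1}(Z)=Q_{\ell-1}(z)$ if $\ell\ge1$. So, conditionally on that value, $(Y_{\ell-1},Y_\ell)$ has the law of $(Y_{\ell-1}^z,Y_\ell^z)$. It follows that

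$$\mathbb E\left[\chi(x(Z),Y_k)\frac{\mathbb 1\{Z\in A_\ell^\sigma(z)\}}{p(A_\ell^\sigma(z))}\ \middle|\ (\ell,k)\right]=\mathbb E\big[\chi(X_\ell,Y_k^z)\big].$$

Average over the $M$ pairs $(\ell,k)$. The omitted pair $(0,-1)$ would contribute zero, so

$$R(z)=g(z)\sum_{\ell=0}^L\mathbb E\big[\chi(X_\ell,Y_\ell^z)-\chi(X_\ell,Y_{\ell-1}^z)\big].$$

Subtracting $g(z)$ times (1) gives $R(z)-r(z)=g(z)\sum_{\ell=0}^L\mathbb E[e_\ell]$, where

$$e_\ell=\big(\mathbb 1\{X_\ell\ge\xi\}-\mathbb 1\{x\ge\xi\}\big)\big(\mathbb 1\{Y_\ell^z\ge\zeta\}-\mathbb 1\{Y_{\ell-1}^z\ge\zeta\}\big).$$

If $\sigma_\ell=+$, both factors are nonnegative. If $\sigma_\ell=-$, both are nonpositive. Hence $e_\ell\in\{0,1\}$, and $R(z)\ge r(z)$.

Suppose $e_\ell=1$, and put $j=\max\{\ell-1,0\}$. Then $X_\ell\ne x$, and $\xi$ lies between these two columns of $C_j(z)$. If $\ell\ge1$, then $\zeta$ lies between $Y_{\ell-1}^z$ and $Y_\ell^z$, which are both rows of $C_j(z)$. If $\ell=0$, then $C_j(z)$ spans all rows. In either case $C_j(z)$ is wide and contains $m$.

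Exactly one level-$j$ cell contains $m$, and its mass is at most $1/n$ if it is wide. Each of the $L+1$ terms thus contributes at most $1/n$ to $\langle p,R-r\rangle$. Adding the mass of the irregular points from Lemma 2 gives the bound $21\kappa M/n$.

Finally, each $\ell$ occurs in at most two pairs $(\ell,k)$. For regular $z$, this gives

$$\mathbb E[\hat r(z)^2]\le\frac2M\sum_{\ell=0}^LM^2\sum_{s\in\{+,-\}}\frac{\mathbb P(Z\in A_\ell^s(z))}{p(A_\ell^s(z))^2}=v(z).\qquad\blacksquare$$

**Lemma 4.** *The action $a$ played by the algorithm satisfies*

$$\mathbb E[r(a)]\ge\langle p,r\rangle-\frac{V+3}{2n}.$$

*Proof.* We first bound $\sum_U|\square r(U)|$, where $U$ ranges over the elementary squares of the grid and $r=g\chi$. The contributions are as follows.

- Squares with all four corners in $\{z\ge m\}$ contribute at most $V$.
- Squares with exactly two such corners contribute increments of $g$ along the column $\xi$ or the row $\zeta$. These total at most $2$.
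- At most one square has exactly one such corner, and it contributes at most $1$.

All other squares contribute zero, so $\sum_U|\square r(U)|\le V+3$.

Condition on $k$. Then $a=(x(Z),y(Z'))$, where $Z\sim p$ and $Z'\sim p(\cdot\mid Q_k(Z))$. The sets $Q_k(\cdot)$ form a partition, so $(Z,Z')$ is exchangeable. Therefore

$$\langle p,r\rangle-\mathbb E[r(a)\mid k]=\frac12\,\mathbb E\big[r(Z)+r(Z')-r(x(Z),y(Z'))-r(x(Z'),y(Z))\big].$$

Up to sign, the expression in brackets is the sum of $\square r(U)$ over the elementary squares in the rectangle spanned by $Z$ and $Z'$. This rectangle lies in $C_k(Z)$, and the expression is zero unless that cell is wide. The right side is thus at most

$$\frac12\sum_{\text{wide level-}k\text{ cells }C'}p(C')\sum_{U\text{ with corners in }C'}|\square r(U)|\le\frac{V+3}{2n}.\qquad\blacksquare$$

#### A.1.3 Proof of Lemma 1

Restore the time index. Let $\mathbb E_t$ denote the conditional expectation used above, and set $\tilde r_t=\hat r_t+\eta v_t$.

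We have $|\hat r_t|\le Mn^2$ and $v_t\le4M^2n^2$. Since $M\ge3$ and $n\ge2$, this gives $\eta|\hat r_t|\le1/3$ and $\eta^2v_t\le1/9$. We use $e^u\le1+u+u^2$ for $|u|\le1$, and establish three events, each of probability at least $1-\delta/3$.

*First event.* By Lemma 3, for each recommended $z$,

$$\mathbb E_t\,e^{\eta(R_t(z)-\tilde r_t(z))}\le e^{\eta R_t(z)-\eta^2v_t(z)}\big(1-\eta R_t(z)+\eta^2v_t(z)\big)\le1.$$

Multiply over $t$, apply Markov's inequality, and take a union bound over $\Pi$. With probability at least $1-\delta/3$, every $\pi\in\Pi$ satisfies

$$\sum_tr_t(\pi_t)\le\sum_tR_t(\pi_t)\le\sum_t\tilde r_t(\pi_t)+\frac\Lambda\eta.\tag{2}$$

*Second event.* We have $\mathbb E_t[\tilde r_t(z)^2]\le2v_t(z)+2\eta^2v_t(z)^2\le3v_t(z)$, and hence

$$\mathbb E_t\,e^{\eta\tilde r_t(z)}\le1+\eta R_t(z)+4\eta^2v_t(z).$$

Define $W_t=\sum_{\pi}\exp\big(\eta\sum_{s\le t}\tilde r_s(\pi_s)\big)$. Then $W_0\le N$ and $W_t/W_{t-1}=\langle p_t,e^{\eta\tilde r_t}\rangle$. It follows that

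$$W_t\exp\Big(-\sum_{s\le t}\big(\eta\langle p_s,R_s\rangle+4\eta^2\langle p_s,v_s\rangle\big)\Big)$$

is a nonnegative supermartingale. By Markov's inequality, with probability at least $1-\delta/3$, every $\pi\in\Pi$ satisfies

$$\sum_t\tilde r_t(\pi_t)\le\frac{\log W_T}\eta\le\frac\Lambda\eta+\sum_t\big(\langle p_t,R_t\rangle+4\eta\langle p_t,v_t\rangle\big).\tag{3}$$

*Third event.* Rewards lie in $[-1,1]$. By the Azuma–Hoeffding inequality, with probability at least $1-\delta/3$,

$$\sum_t\mathbb E_t[r_t(a_t)]\le\sum_tr_t(a_t)+\sqrt{2T\Lambda}.\tag{4}$$

Lemmas 2, 3 and 4, together with $\eta=(Mn)^{-2}$, give

$$\langle p_t,R_t\rangle+4\eta\langle p_t,v_t\rangle\le\mathbb E_t[r_t(a_t)]+\frac{V+3}{2n}+\frac{21\kappa M}n+\frac{164\kappa M}n\le\mathbb E_t[r_t(a_t)]+\frac{200\kappa M+V}n.$$

Combining this with (2), (3) and (4) proves the lemma. $\blacksquare$

#### A.1.4 Rounding and Choice of Parameters

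Let $a$ satisfy $g_t(a)\ge0$, and round both coordinates up to a grid point $a'$. Then $g_t(a')\ge g_t(a)-4/n$.

- If $g_t(a')\ge0$, replace $a$ by $a'$. Every trade made by $a$ is also made by $a'$, so $r_t(a')\ge r_t(a)-4/n$.
- Otherwise replace $a$ by $(0,0)$. In this case $r_t(a)\le4/n$ and $r_t(0,0)\ge0$.

Rounding a policy in this way costs at most $4T/n$ in total.

For Theorem 2, use one block, and let $n$ be the largest power of two with $n^3\le T/(\Lambda\log T)$. If there is no such $n\ge2$, the claim follows from $\mathrm{Reg}_\Pi\le2T$. Otherwise $M=O(\log T)$ and $\Lambda\le T$. Each term of Lemma 1, and the rounding cost, is then

$$O\big((1+V)\,T^{2/3}\Lambda^{1/3}(\log T)^{4/3}\big).$$

For Theorem 1, any point with $g<0$ is dominated by $(0,0)$. Every other point rounds to a grid point with $g\ge0$. There are at most $n^2\le T$ such points, so the same argument applies with $N=T$.

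With two-dimensional prefix sums of $p$, each level's cells and all masses $p(A_\ell^\pm(z))$ are computed in $O(n^2)$ operations. A round therefore takes $O(n^2M+|\Pi|)$ operations, which is $\widetilde O(T^{2/3})$ in Theorem 1. $\blacksquare$

### A.2 Proof of Regret Lower Bounds in Theorem 1 and Theorem 2

We use the following result of [KL03]. There are constants $c_0,\tau_0>0$ such that, for every horizon $\tau\ge\tau_0$, there is a finite family of distributions on $[0,1]$ with this property. Suppose one distribution is selected uniformly at random and $\tau$ buyer values are drawn i.i.d. from it. Then every posted-price strategy that observes only purchase decisions has expected regret at least $c_0\tau^{2/3}$ against the best fixed price.

Set $s_t\equiv0$. An action that charges the buyer $q$ reveals exactly $\mathbb 1\{q\le b_t\}$ and earns at most $q\,\mathbb 1\{q\le b_t\}$. Equality holds when the seller is offered $0$. Thus every broker induces a posted-price strategy whose regret is no larger than her own. Taking $\tau=T$ proves the lower bound of Theorem 1.

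For Theorem 2, split the horizon into $K$ phases of length $\tau=T/K$, and select the distribution independently in each phase. Let $\Pi$ contain all policies that offer the seller $0$ and, within each phase, charge the buyer a fixed price in $\{0,1/T,\dots,1\}$. Then $|\Pi|=(T+1)^K$.

Conditionally on the earlier phases, the broker induces a randomized posted-price strategy in the current phase. Rounding each phase's best price down to a multiple of $1/T$ loses at most $1$ over the whole horizon. Therefore

$$\mathbb E[\mathrm{Reg}_\Pi]\ge Kc_0(T/K)^{2/3}-1\ge c\,K^{1/3}T^{2/3}$$

whenever $T/K$ exceeds a sufficiently large constant. $\blacksquare$

## B Proof of Main Result in Section 4

### B.1 Proof of Theorem 3

Index the grid by $(i,j)\in\{0,\dots,n-1\}^2$. A point is budget balanced exactly when $i+j\le n-1$.

Call a square of grid points *diagonal* if its antidiagonal lies on $i+j=n-1$. The whole grid is diagonal. Split each diagonal square of side at least $2$ into four equal squares:

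- The lower-left square satisfies $i+j\le n-2$, and becomes a block.
- The upper-right square satisfies $i+j\ge n$, and becomes a block.
- The other two squares are diagonal, and are treated recursively.

Diagonal squares of side $1$ also become blocks. Each block is then either entirely budget balanced or contains no budget-balanced point.

Every row meets one diagonal square of each size, and one new block when that square is split. So each row meets $L+1$ blocks, and by symmetry so does each column. Hence we may take $\kappa=L+1$.

The draw $Z$ is recommended by some policy, so it is budget balanced. The action $(x(Z),Y_k)$ lies in the rectangle $Q_k(Z)\subseteq D(Z)$, and is therefore budget balanced as well.

Let $n$ be the largest power of two with $n^3\le T/\Lambda$. If there is no such $n\ge2$, always playing $(0,0)$ meets the stated bound. Otherwise apply Lemma 1 with $V=0$ and $\kappa\le M$, and add the rounding cost. With probability at least $1-\delta$,

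$$\mathrm{Reg}_\Pi\le2\Lambda M^2n^2+\frac{(200M^2+4)T}n+\sqrt{2T\Lambda}=O\big(T^{2/3}\Lambda^{1/3}(\log T)^2\big).$$

Taking $\Pi$ to be the budget-balanced grid points and $N=T$, as in Section A.1.4, gives the bound on $\mathrm{Reg}$. $\blacksquare$
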